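\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Minimal orbits in negative curvature]{Minimal orbits in homogeneous manifolds\\ of negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a connected group of isometries of a negatively curved homogeneous manifold can have arbitrarily many pairwise non-isometric minimal orbits, but at most one of positive dimension if the manifold is Einstein.
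\end{abstract}
\maketitle

\section{Introduction}
An orbit of an isometric action is minimal if it has zero mean curvature. Fixed points are trivially so, and we exclude them: minimal orbits will always have positive dimension.

This article settles the uniqueness problem for minimal orbits in homogeneous manifolds of negative sectional curvature: can a connected group of isometries have more than one? The answer depends on the metric.

\begin{theorem}\label{th:short}
A connected Lie group of isometries of a homogeneous Einstein manifold of negative sectional curvature has at most one minimal orbit. Without the Einstein condition, there is no bound on the number of pairwise non-isometric minimal orbits.
\end{theorem}

The known results all point towards uniqueness. Di Scala and Olmos~\cite{DO} proved that minimal orbits in real hyperbolic spaces are totally geodesic, and uniqueness follows from this; see~\cite{DS} for the Euclidean analogue. Alekseevsky and Di Scala~\cite{ADS} continued this study in nonconstant curvature. They showed that if a group acting on a symmetric space of noncompact type has a totally geodesic orbit, then all its minimal orbits are totally geodesic (see also~\cite[Proposition~3.1]{DO2}). The codimension one foliations of solvable type of Berndt and Tamaru~\cite{BT} have exactly one minimal leaf. Recently, Cidre-D\'iaz and Dom\'inguez-V\'azquez~\cite{CD} determined all minimal orbits in complex hyperbolic spaces. To our knowledge, no example of nonuniqueness in a negatively curved homogeneous manifold was known, and uniqueness had not been established for nonsymmetric Einstein metrics.

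To state our results in detail, recall from Heintze~\cite{Heintze} that a homogeneous manifold $M$ of negative curvature is a simply connected solvable Lie group with a left-invariant metric. Its Lie algebra is an orthogonal sum $\g{s}=\R A\oplus\g{n}$, where $\g{n}=[\g{s},\g{s}]$, $|A|=1$, and $D=\ad(A)|_{\g{n}}$ has positive definite symmetric part. We say that $M$ is of \emph{Iwasawa type} if this description can be chosen with $D$ self-adjoint. By Heber~\cite{Heber}, this is the case if $M$ is Einstein. Thus Theorem~\ref{th:short} follows from the next two results.

\begin{theorem}\label{th:examples}
For each positive integer $k$ there are a simply connected solvable Lie group $M$ with a left-invariant metric of negative sectional curvature, and a closed connected subgroup $H\cong\R\ltimes\R^2$, such that the action of $H$ on $M$ has at least $k$ minimal orbits. These orbits are real hyperbolic $3$-spaces with pairwise distinct curvatures.
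\end{theorem}

\begin{theorem}\label{th:iwasawa}
Let $M$ be a negatively curved homogeneous manifold of Iwasawa type. Then every connected Lie group of isometries of $M$ has at most one minimal orbit. Up to congruence, the minimal orbits are exactly the connected subgroups of $M$ with Lie algebra $\R A\oplus\g{n}'$, where $\g{n}'$ is a $D$-invariant subalgebra of $\g{n}$.
\end{theorem}

Any two orbits of $H$ are at finite Hausdorff distance. Hence the submanifolds in Theorem~\ref{th:examples} are different homogeneous solutions of a single asymptotic Plateau problem.

The difficulty in Theorem~\ref{th:examples} is to keep the curvature negative. In nonpositive curvature the lengths of Killing fields are convex functions, whereas several minimal orbits require their logarithms to be slightly nonconvex. We make room for this by choosing a nilradical of very high step, built from a weighted shift with slowly varying weights. Negativity of the curvature then reduces to an inequality between $2\times2$ matrices (Lemma~\ref{lemma:plane}). The use of such shifts to approximate normal operators by nilpotent ones is borrowed from operator theory~\cite{Berg,Herrero}. Our examples have large dimension and weak pinching, and we make no attempt to optimize either.

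For $\C H^n$, the classification in Theorem~\ref{th:iwasawa} is the main result of~\cite{CD}. Our proof uses two devices from that paper: the mean curvature is tested against the normal component of $A$, and compact components are discarded because they contribute no trace.

Section~\ref{sec:prelim} contains the facts we need about isometries and mean curvature, a criterion for negative curvature, and a positivity lemma for slowly varying matrices. Theorems~\ref{th:examples} and~\ref{th:iwasawa} are proved in Section~\ref{sec:proofs}.

\section{Preliminary results}\label{sec:prelim}

The material of \S~\ref{subsec:isom} is needed only for Theorem~\ref{th:iwasawa}, and that of \S\S~\ref{subsec:curv}--\ref{subsec:symbols} only for Theorem~\ref{th:examples}. The formula in \S~\ref{subsec:mean} is used for both. We write $X^*$ for the adjoint of an operator $X$.

\subsection{Isometries}\label{subsec:isom}
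Let $M$ be negatively curved and of Iwasawa type, with identity element $o$, and let $N$ be the connected subgroup with Lie algebra $\g{n}$. The endpoint $\omega$ of the geodesic $\exp(tA)$ as $t\to+\infty$ is the only point at infinity fixed by $M$, and the $N$-orbits are the horospheres centered at $\omega$. If $M$ is not symmetric, then every connected group of isometries fixes $\omega$, by a theorem of Chen~\cite{Chen}.

\begin{lemma}\label{lemma:stabilizer}
The stabilizer of $\omega$ in the isometry group has Lie algebra $\g{g}=\g{k}\oplus\R A\oplus\g{n}$, where $\g{k}$ is its isotropy algebra at $o$, $[\g{k},A]=0$, and $\g{k}$ acts on $\g{n}$ by skew-adjoint derivations.
\end{lemma}
\begin{proof}
The isometries fixing $o$ and $\omega$ are those fixing the geodesic $\exp(\R A)$ pointwise. They form a compact group normalized by $\exp(\R A)$, so $\ad(A)$ has imaginary eigenvalues on $\g{k}$. Hence $\g{n}$ is the sum of the generalized eigenspaces of $\ad(A)$ on $\g{g}$ for the eigenvalues with positive real part, and $[\g{k},\g{n}]\subset\g{n}$.

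For $Y\in\g{k}$, the map $\ad(Y)|_{\g{n}}$ is the isotropy action on the tangent space of the horosphere $N\cdot o$. It is therefore skew-adjoint and commutes with the shape operator $D$. Thus $[Y,A]\in\g{k}$ acts trivially on $T_oM$, and so it vanishes.
\end{proof}

\subsection{The mean curvature of an orbit}\label{subsec:mean}
We regard elements $X$ of the Lie algebra of an isometry group as Killing fields, with value $X_o$ at $o$. Differentiating $|X|^2$ along $\exp(t\xi)\cdot o$ gives $\langle\nabla_XX,\xi\rangle_o=\langle[\xi,X]_o,X_o\rangle$, where the bracket is that of the Lie algebra. So, if $X_1,\dots,X_d\in\g{h}$ induce an orthonormal basis of $T_o(H\cdot o)$, the number
\begin{equation}\label{eq:mean}
m(\xi)=\sum_i\langle[\xi,X_i]_o,(X_i)_o\rangle
\end{equation}
depends only on $\xi_o$. If $\xi_o$ is normal to the orbit, it equals $\langle\mathcal{H},\xi_o\rangle$, where $\mathcal{H}$ is the mean curvature vector at $o$.

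\subsection{A criterion for negative curvature}\label{subsec:curv}
Let $\g{b}$ be a metric Lie algebra with orthonormal basis $w_0,\dots,w_r$ and Levi-Civita connection $\nabla$. Let $w\mapsto E_w$ be a representation of $\g{b}$ on a Euclidean space $V$, and let $S_w$, $\Omega_w$ be the symmetric and skew parts of $E_w$. Put
\begin{equation}\label{eq:Q}
Q_{ww'}=\tfrac12[E_w^*,E_{w'}]-\tfrac12E_{[w,w']}^*+S_{\nabla_ww'}.
\end{equation}
We abbreviate $S_i=S_{w_i}$ and $Q_{ij}=Q_{w_iw_j}$. For $Z=(Z_0,\dots,Z_r)\in V^{r+1}$ we set
\[
\mathcal{S}Z=\sum_iS_iZ_i,\qquad \mathcal{Q}(Z)=\sum_{i,j}\langle Q_{ij}Z_j,Z_i\rangle .
\]
The computation below is of the standard kind found in~\cite{AW,Heintze}.

\begin{proposition}\label{prop:curv}
The orthogonal semidirect sum $\g{b}\ltimes V$, with $V$ abelian, has negative sectional curvature provided that:
\begin{enumerate}
\item $\g{b}$ has negative sectional curvature;
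\item $|\mathcal{S}Z|^2+\mathcal{Q}(Z)>0$ for all $Z\neq0$;
\item $S_0\geq\frac12$ and $\sum_{i\geq1}\|S_i\|^2<\frac14$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $w,w'\in\g{b}$ and $v,v'\in V$. By the Koszul formula, $\g{b}$ is totally geodesic, $\nabla_wv=\Omega_wv$, $\nabla_vw=-S_wv$ and $\nabla_vv'=\sum_i\langle S_iv,v'\rangle w_i$. Hence the curvature tensor $\mathcal{R}(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ satisfies
\[
\mathcal{R}(w,v)w'=(S_{w'}S_w+P_{ww'})v,\qquad \mathcal{R}(w,w')v=-[S_w,S_{w'}]v,
\]
where $P_{ww'}=[S_{w'},\Omega_w]+S_{\nabla_ww'}$ is self-adjoint and symmetric in $w,w'$. Note that
\[
P_{ww'}+[S_w,S_{w'}]=[E_w^*,S_{w'}]+S_{\nabla_ww'}=Q_{ww'}.
\]
In particular, $Q_{w'w}=Q_{ww'}^*$. The components of $\mathcal{R}$ with an odd number of entries in $V$ vanish, because changing the sign on $V$ is an orthogonal automorphism.

Let $X=w+v$ and $Y=w'+v'$. Then $X\wedge Y=w\wedge w'+\sum_iw_i\wedge Z_i+v\wedge v'$, where $Z_i=\langle w,w_i\rangle v'-\langle w',w_i\rangle v$. The middle summand contributes $|\mathcal{S}Z|^2+\sum\langle P_{ij}Z_j,Z_i\rangle$ to $\langle\mathcal{R}(X,Y)X,Y\rangle$. The cross term between the other two summands is
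\[
-2\langle[S_w,S_{w'}]v,v'\rangle=\sum_{i,j}\langle[S_i,S_j]Z_j,Z_i\rangle.
\]
Altogether,
\begin{align*}
\langle\mathcal{R}(X,Y)X,Y\rangle={}&\langle\mathcal{R}(w,w')w,w'\rangle+\bigl(|\mathcal{S}Z|^2+\mathcal{Q}(Z)\bigr)\\
&+\sum_i\bigl(\langle S_iv,v\rangle\langle S_iv',v'\rangle-\langle S_iv,v'\rangle^2\bigr).
\end{align*}
The last sum is at least $\bigl(\frac14-\sum_{i\geq1}\|S_i\|^2\bigr)|v\wedge v'|^2$. So the three terms are nonnegative, and they vanish simultaneously only if $X\wedge Y=0$.
\end{proof}

\subsection{Slowly varying matrices}\label{subsec:symbols}
Let $F$ be a finite-dimensional Hermitian space. By a \emph{symbol} we mean a function $\sigma(\nu,\zeta)=\sum_{n\in\mathbb{Z}}\sigma_n(\nu)\zeta^n$ on $\R\times\mathbb{S}^1$ with values in $\mathrm{End}(F)$ such that the $\sigma_n$ are continuous, locally constant outside a fixed compact interval, and satisfy $\sum_n\sup\|\sigma_n\|<\infty$. For $\mu>0$ define an operator on $\ell^2(\mathbb{Z})\otimes F$ by
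\[
\Op_\mu(\sigma)(e_j\otimes f)=\sum_ne_{j+n}\otimes\sigma_n(\mu j)f .
\]
Its norm is at most $\sum_n\sup\|\sigma_n\|$. A family of operators $X_\mu$ \emph{has symbol} $\sigma$ if $\|X_\mu-\Op_\mu(\sigma)\|\to0$ as $\mu\to0$.

Symbols are compatible with sums, products and adjoints. For monomials in $\zeta$ this is uniform continuity, and the general case follows by dominated convergence. We need the following elementary form of G\aa rding's inequality.

\begin{lemma}\label{lemma:garding}
Suppose that a family $X_\mu$ of self-adjoint operators has a symbol $\sigma$ which is a Laurent polynomial in $\zeta$ and is positive definite everywhere. Then $X_\mu$ is positive definite for small $\mu$.
\end{lemma}
\begin{proof}
By compactness, $\sigma\geq2\gamma$ for some $\gamma>0$. The function $\tau=(\sigma-\gamma)^{1/2}$ has bounded second derivative in $\zeta$, so it is a symbol. Then $X_\mu-\gamma-\Op_\mu(\tau)^*\Op_\mu(\tau)$ tends to zero in norm.
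\end{proof}

\section{Proof of the main results}\label{sec:proofs}

The manifolds of Theorem~\ref{th:examples} will be semidirect products as in \S~\ref{subsec:curv}. We first describe the algebra $\g{b}$ and prove two lemmas that supply the data for the representation.

Let $\g{x}$ be a Euclidean plane with a basis of unit vectors $X_1,X_2$ such that $\langle X_1,X_2\rangle=-\kappa<0$. Define $B\in\mathrm{End}(\g{x})$ by $BX_l=lX_l$, and let $G$ and $\Theta$ be its symmetric and skew parts. Note that $\Theta\neq0$. For $\mu>0$, let $\g{b}$ be the orthogonal sum $\R A\oplus\g{x}$, with $|A|=1$, $\g{x}$ abelian and $[A,x]=\mu Bx$. Then, for $x,y\in\g{x}$,
\begin{equation}\label{eq:base}
\nabla_AA=0,\qquad\nabla_Ax=\mu\Theta x,\qquad\nabla_xy=\mu\langle Gx,y\rangle A.
\end{equation}
For $\kappa=0$ the curvature of $\g{b}$ would be at most $-\mu^2$, and changing $\mu$ only rescales the metric. So we can fix $\kappa>0$ such that $G>0$ and $\g{b}$ is negatively curved for all $\mu$.

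We extend linear maps complex linearly, and inner products to Hermitian ones. For $z\in\C$ define $z^B$ on $\g{x}_\C$ by $z^BX_l=z^lX_l$. Given a real linear form $a$ on $\g{x}$, put
\[
s_z(\xi)=\tfrac12a(z^B\xi+\bar z^B\xi),\qquad
t_z(\xi)=\tfrac12a(z^BB\xi-\bar z^BB\xi)+s_z(\Theta\xi),
\]
and $\Gamma_z(\xi)=-2\re\bigl(\overline{s_z(\xi)}\,t_z(\xi)\bigr)$. The point of the next lemma is that $p$ is larger than $1$.

\begin{lemma}\label{lemma:plane}
There are real linear forms $a,c$ on $\g{x}$, with $a$ as small as we wish, a vector $\xi_0\in\g{x}$ with $c(\xi_0)=\langle B\xi_0,\xi_0\rangle=1$, and constants $p>1$ and $\delta\in(0,\frac12)$, such that
\begin{equation}\label{eq:plane}
\lambda\langle G\xi,\xi\rangle-p\,|c(z^B\xi)|^2+\lambda^{-1}\Gamma_z(\xi)\geq\delta|\xi|^2
\end{equation}
for all $\xi\in\g{x}_\C$, $|z|\leq1$ and $\lambda\geq1-\delta$.
\end{lemma}
\begin{proof}
The matrix $(\langle GX_l,X_m\rangle)$ has off-diagonal entries $-3\kappa/2$, so all entries $g^{lm}$ of its inverse are positive. Let $c(X_1)=c(X_2)=\gamma>0$, with $\gamma$ chosen so that $c$ has norm one for the inner product $\langle G\cdot,\cdot\rangle$. Define $\xi_0$ by $c=\langle G\xi_0,\cdot\rangle$.

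For the same inner product, the squared norm of $c\circ z^B$ is
\[
\gamma^2\bigl(g^{11}|z|^2+g^{22}|z|^4+2g^{12}|z|^2\re z\bigr).
\]
On the closed unit disc this is at most $1$, with equality only at $z=1$. Hence, for $|\xi|=1$, $|z|\leq1$ and $\lambda\geq1$, the function $\Phi=\lambda\langle G\xi,\xi\rangle-|c(z^B\xi)|^2$ is nonnegative. It vanishes only where $z=\lambda=1$ and $\xi\in\C\xi_0$.

As $\xi_0$ and $\Theta\xi_0$ are linearly independent, we can define $a$ by $a(\xi_0)=\alpha$ and $a(\Theta\xi_0)=-\alpha$. Then $\Gamma$ is $\alpha^2$ times a fixed function, and $\Gamma_1(\xi_0)=2\alpha^2$. So $\Gamma$ is positive on the zero set of $\Phi$. By compactness, $\Phi+\lambda^{-1}\Gamma$ has a positive lower bound for $\lambda\in[1,2]$ once $\alpha>0$ is small. The same holds for $\lambda\geq2$, since there $\Phi\geq\langle G\xi,\xi\rangle$. Now~\eqref{eq:plane} follows by continuity, for $p-1$ and $\delta$ small.
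\end{proof}

\begin{lemma}\label{lemma:R}
Given $p>1$ and $k\geq1$, there are a Euclidean space $W_0$, a unit vector $f_0\in W_0$ and $R\in\mathrm{End}(W_0)$ with the following properties. First, $\frac12[R^*,R]\geq-p$. Second, if $\psi(t)=\log|e^{tR}f_0|$, the function
\[
g(t)=t+\tfrac12\bigl(\psi'(t)-\psi'(-t)\bigr)
\]
has strictly opposite signs at the two endpoints of each of $k$ disjoint compact intervals $I_1,\dots,I_k\subset(0,\infty)$.
\end{lemma}
\begin{proof}
Choose a smooth, odd, $2\pi$-periodic function $h$ with $h'\geq-p$ and $h(\tau)=-\tau+\eta\sin(2\pi k\tau)$ on $[-1,1]$. This is possible for small $\eta>0$, because $p>1$. Then $\tau+h(\tau)$ has alternating signs at $2k$ points of $(0,1)$.

Let $W_0$ be the space of real trigonometric polynomials of degree at most $n$, with the $L^2$ inner product, and let $\Pi$ be the orthogonal projection onto $W_0$. Let $J=d/d\tau$, let $M_h$ be multiplication by $h$ followed by $\Pi$, and put $R=sM_h-s^{-1}J$ for $s>0$. Since $J$ is skew-adjoint and commutes with $\Pi$, we get $\frac12[R^*,R]=[J,M_h]=M_{h'}\geq-p$.

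Let $f_0$ be the positive multiple of $(1+\cos\tau)^n$ with norm one. As $s\to0$, the operator $e^{s\tau R}$ tends to the translation $e^{-\tau J}$. Therefore
\[
s^{-1}\psi'(s\tau)=\frac{\langle M_he^{s\tau R}f_0,e^{s\tau R}f_0\rangle}{|e^{s\tau R}f_0|^2}\longrightarrow\int_{-\pi}^{\pi}h(\theta)f_0(\theta-\tau)^2\,d\theta .
\]
The integral tends to $h(\tau)$ as $n\to\infty$. Taking first $n$ large and then $s$ small, we make $s^{-1}g(s\tau)$ as close as we wish to $\tau+h(\tau)$ at the $2k$ points above.
\end{proof}

We now construct the examples. Fix $k$, and fix data as in Lemmas~\ref{lemma:plane} and~\ref{lemma:R}. Let $w_0=A,w_1,w_2$ be an orthonormal basis of $\g{b}$. We take $a$ so small that $\sum_l|x_la(X_l)|<\frac14$ for every unit vector $x=x_1X_1+x_2X_2$. Choose $\xi_1\neq0$ with $c(\xi_1)=0$, and let $(c,d)$ be the basis dual to $(\xi_0,\xi_1)$.

Given $\Lambda>0$, define commuting operators on $W=W_0\otimes\R^2$, and a unit vector of $W$, by
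\[
C_x=c(x)\,R\otimes1+\Lambda\,d(x)\,1\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad(x\in\g{x}),\qquad f=f_0\otimes\tfrac1{\sqrt2}(1,1).
\]
We write $a_l=a(X_l)$ and $C_l=C_{X_l}$.

Given $u\in(0,\delta/2)$, choose $\nu_1>1$ and a smooth function $\varepsilon\colon\R\to[0,1]$ with compact support in $(-u,\nu_1)$ such that
\[
\varepsilon=1\ \text{ on }[0,1],\qquad(\varepsilon^2)'\geq-u .
\]
Let $\ell(\nu)$ be the point of $[-u,\nu_1]$ closest to $\nu$. Define operators on $\ell^2(\mathbb{Z})$ by
\[
Te_j=\varepsilon(\mu j)e_{j+1},\qquad Le_j=\ell(\mu j)e_j .
\]
For small $\mu$ we have $[L,T]=\mu T$, and the finite-dimensional space $U=\mathrm{span}_\R\{e_j:-u\leq\mu j\leq\nu_1\}$ is invariant under $T$, $T^*$ and $L$. For $x=x_1X_1+x_2X_2$ put
\begin{equation}\label{eq:rep}
E_A=(1+L-uT)\otimes1,\qquad E_x=\sum_{l=1}^2x_l\,T^l\otimes(a_l+\sqrt\mu\,C_l).
\end{equation}
The $E_x$ commute with each other, and $[E_A,E_x]=\mu E_{Bx}$. So~\eqref{eq:rep} is a representation of $\g{b}$ on $V_0=U\otimes W$.

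Let $V=V_0\oplus V_0$, where $A$ acts by $E_A\oplus E_A$ and $x\in\g{x}$ acts by $E_x\oplus(-E_x)$. Let $M$ be the simply connected solvable group with metric Lie algebra $\g{b}\ltimes V$.

\begin{proposition}\label{prop:negative}
If $u$ is small enough, then for every $\Lambda$ the manifold $M$ has negative sectional curvature for all sufficiently small $\mu$.
\end{proposition}
\begin{proof}
We check the hypotheses of Proposition~\ref{prop:curv}. Condition (1) holds by the choice of $\kappa$. Condition (3) holds for small $\mu$, since $S_A\geq1-2u$ and $a$ is small.

The second summand of $V$ differs from the first by the orthogonal automorphism of $\g{b}$ that changes the sign on $\g{x}$. So it is enough to verify (2) for $V_0$. We do this on the larger space $\ell^2(\mathbb{Z})\otimes W_\C$. From~\eqref{eq:Q}, \eqref{eq:base} and~\eqref{eq:rep} we obtain
\begin{align*}
\mu^{-1}Q_{AA}&=-\tfrac u2(T+T^*)+\tfrac{u^2}{2\mu}[T^*,T],\\
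\mu^{-1}Q_{Ax}&=\Omega_{Bx}+S_{\Theta x}-\tfrac u{2\mu}[T^*,E_x],\\
\mu^{-1}Q_{xy}&=\langle Gx,y\rangle S_A+\tfrac1{2\mu}[E_x^*,E_y].
\end{align*}
Moreover, since $\frac12[C_l^*,C_m]=c(X_l)c(X_m)P$ with $P=\frac12[R^*,R]\otimes1$,
\begin{align*}
[E_x^*,E_y]=\sum_{l,m}x_ly_m\Bigl(&[T^{*l},T^m]\otimes(a_l+\sqrt\mu\,C_l^*)(a_m+\sqrt\mu\,C_m)\\
&+2\mu\,c(X_l)c(X_m)\,T^mT^{*l}\otimes P\Bigr).
\end{align*}

We compute the symbols of these operators. The symbol of $T$ is $z=\varepsilon(\nu)\zeta$. That of $S_A$ is $\lambda=1+\ell(\nu)-u\re z$, and $\lambda\geq1-\delta$. The operators $S_x$ and $\Omega_{Bx}+S_{\Theta x}$ have symbols $s_z(x)$ and $t_z(x)$. The operator $\mu^{-1}[T^*,T]$ is diagonal with symbol $(\varepsilon^2)'$. By the Leibniz rule, $\mu^{-1}[T^{*l},T^m]$ has symbol $lm\,\bar z^{l-1}z^{m-1}(\varepsilon^2)'$.

Write $Z\in W_\C^3$ as $(Z_0,\xi)$, with $\xi=w_1\otimes Z_1+w_2\otimes Z_2\in\g{x}_\C\otimes W_\C$. Linear forms on $\g{x}_\C$ then send $\xi$ to elements of $W_\C$. The symbol of $\mathcal{S}$ is $\lambda Z_0+s_z(\xi)$, and the symbol of $\mu^{-1}\mathcal{Q}$ is the Hermitian form
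\begin{align*}
q(Z)={}&\lambda\langle G\xi,\xi\rangle+\langle P\,c(z^B\xi),c(z^B\xi)\rangle+2\re\langle t_z(\xi),Z_0\rangle\\
&-u\,(\re z)\,|Z_0|^2+\tfrac12(\varepsilon^2)'\,\bigl|\partial_za(z^B\xi)-uZ_0\bigr|^2 .
\end{align*}

Suppose that $Z_0=-s_z(\xi)/\lambda$. Since $P\geq-p$, we can apply~\eqref{eq:plane} to each component of $\xi$ in an orthonormal basis of $W$. This shows that the first line of $q(Z)$ is at least $\delta|\xi|^2$. Since $(\varepsilon^2)'\geq-u$ and $\lambda\geq\frac12$, the second line is at least $-K_0u|\xi|^2$, where $K_0$ depends only on $\g{x}$ and $a$. We take $u<\delta/K_0$.

Then $q$ is positive definite on the kernel of the symbol of $\mathcal{S}$, at every $(\nu,\zeta)$. By compactness, there is $K_1>0$ such that $q(Z)+K_1|\lambda Z_0+s_z(\xi)|^2$ is positive definite everywhere. By Lemma~\ref{lemma:garding}, the form $\mu^{-1}\mathcal{Q}(Z)+K_1|\mathcal{S}Z|^2$ is positive definite for small $\mu$. This gives (2) as soon as $\mu K_1\leq1$.
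\end{proof}

Fix such a $u$, together with $\varepsilon$. Since $[L,T]=\mu T$ and $Le_0=0$, the vector
\[
v_0=\bigl(e^{uT/\mu}e_0\bigr)\otimes f\in V_0
\]
satisfies $E_Av_0=v_0$. Thus $\g{h}=\R A\oplus\R(v_0,0)\oplus\R(0,v_0)$ is a subalgebra of $\g{b}\ltimes V$. The corresponding connected subgroup $H\cong\R\ltimes\R^2$ is closed, because $M$ is solvable and simply connected.

For $x\in\g{x}$ put $v_x=e^{-E_x}v_0$. For an operator $X$ and a vector $v\neq0$, we write $\langle X\rangle_v=\langle Xv,v\rangle/|v|^2$.

\begin{lemma}\label{lemma:asymptotics}
Let $\eta\in\g{x}$ and $x=y/\sqrt\mu$. As $\mu\to0$, uniformly for $y$ in bounded subsets of $\g{x}$,
\[
\langle E_\eta\rangle_{v_x}=a(\eta)+\sqrt\mu\,\langle C_\eta\rangle_{e^{-C_y}f}+o(\sqrt\mu).
\]
\end{lemma}
\begin{proof}
Consider the $W_\C$-valued entire functions
\[
F(\zeta)=\exp\Bigl(\frac{u\zeta}\mu-\sum_lx_l\zeta^l(a_l+\sqrt\mu\,C_l)\Bigr)f,\qquad
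\tilde F(\zeta)=\sum_l\eta_l\zeta^l(a_l+\sqrt\mu\,C_l)F(\zeta),
\]
with Taylor coefficients $F_n$ and $\tilde F_n$. Then $v_x=\sum_nT^ne_0\otimes F_n$ and $E_\eta v_x=\sum_nT^ne_0\otimes\tilde F_n$. Here $T^ne_0$ is a multiple of $e_n$ of norm at most one, and it equals $e_n$ for $n\leq1/\mu$.

Cauchy's estimate on $|\zeta|=2$ bounds $|F_n|$ and $|\tilde F_n|$ by $2^{-n}\exp(2u/\mu+O(\mu^{-1/2}))$. As $2u<\log2$, the terms with $n>1/\mu$ are exponentially small in $1/\mu$, while $|F_0|=1$. By Parseval's identity, up to an exponentially small error,
\[
\langle E_\eta\rangle_{v_x}=\frac{\int_{-\pi}^\pi\re\langle\tilde F,F\rangle(e^{i\theta})\,d\theta}{\int_{-\pi}^\pi|F(e^{i\theta})|^2\,d\theta}.
\]

We have
\[
|F(e^{i\theta})|^2=\exp\Bigl(\frac{2u\cos\theta}{\mu}-2\sum_lx_la_l\cos l\theta\Bigr)\,\Bigl|\exp\Bigl(-\sum_ly_le^{il\theta}C_l\Bigr)f\Bigr|^2 .
\]
The first factor is a constant times $\exp\bigl(-(2u/\mu+O(\mu^{-1/2}))(1-\cos\theta)\bigr)$, and the second lies between two positive constants. Hence $\theta^2$ has mean $O(\mu)$ for the probability measure proportional to $|F(e^{i\theta})|^2d\theta$.

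The terms $a_l$ in $\tilde F$ contribute the mean of $\sum_l\eta_la_l\cos l\theta$, which is $a(\eta)+O(\mu)$. The terms $\sqrt\mu\,C_l$ contribute $\sqrt\mu$ times the mean of a continuous function of $(\theta,y)$ that is independent of $\mu$ and equals $\langle C_\eta\rangle_{e^{-C_y}f}$ at $\theta=0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}]
For $x\in\g{x}$, the orbit $H\cdot\exp(x)$ is a left translate of the connected subgroup with Lie algebra
\[
e^{-\ad x}\g{h}=\R w\oplus\R(v_x,0)\oplus\R(0,v_{-x}),\qquad w=A+\mu Bx.
\]
This sum is orthogonal, and $\ad(w)$ is the identity on the last two summands. So the orbit is a hyperbolic $3$-space of curvature $-1/(1+\mu^2|Bx|^2)$. It remains to find $k$ points $x$, with distinct values of $|Bx|$, for which the mean curvature $\mathcal{H}$ of this subgroup vanishes.

By~\eqref{eq:mean}, $\mathcal{H}$ is orthogonal to $V$. The normal vectors in $\g{b}$ are $\hat\eta=\eta-\mu\langle\eta,Bx\rangle A$, with $\eta\in\g{x}$. Put $\varphi_x(\eta)=\langle E_\eta\rangle_{v_x}-\langle E_\eta\rangle_{v_{-x}}$. The relations $(E_A\pm\mu E_{Bx})v_{\pm x}=v_{\pm x}$ give
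\[
\langle E_A\rangle_{v_x}+\langle E_A\rangle_{v_{-x}}=2-\mu\varphi_x(Bx).
\]
Thus, by~\eqref{eq:mean},
\[
\langle\mathcal{H},\hat\eta\rangle=\frac{\langle[\hat\eta,w],w\rangle}{|w|^2}+\varphi_x(\eta)-\mu\langle\eta,Bx\rangle\bigl(2-\mu\varphi_x(Bx)\bigr).
\]

Let $x=y/\sqrt\mu$ with $y$ bounded. The first summand is $O(\mu^{3/2})$, since $[\hat\eta,w]$ lies in $\g{x}$ and is $O(\mu)$. By Lemma~\ref{lemma:asymptotics}, the function $-\mu^{-1/2}\langle\mathcal{H},\hat\eta\rangle$ converges, uniformly on bounded sets of $y$, to
\[
\mathcal{Y}_\eta(y)=\langle C_\eta\rangle_{e^{C_y}f}-\langle C_\eta\rangle_{e^{-C_y}f}+2\langle By,\eta\rangle .
\]
Writing $y=t\xi_0+r\xi_1$ and using $\langle B\xi_0,\xi_0\rangle=1$, we find
\[
\mathcal{Y}_{\xi_0}=2g(t)+2r\langle B\xi_1,\xi_0\rangle,\qquad
\mathcal{Y}_{\xi_1}=2\Lambda\tanh(2\Lambda r)+2\langle By,\xi_1\rangle,
\]
where $g$ is the function of Lemma~\ref{lemma:R}.

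Consider the rectangles $I_j\times[-r_0,r_0]$ in the $(t,r)$-plane. For small $r_0>0$, the function $|By|$ has disjoint ranges on them, and $\mathcal{Y}_{\xi_0}$ has strictly opposite signs on the two sides $\partial I_j\times[-r_0,r_0]$ of each one. Next choose $\Lambda$ so large that $\mathcal{Y}_{\xi_1}$ has strictly opposite signs on the sides $r=\pm r_0$.

Finally, take $\mu$ so small that Proposition~\ref{prop:negative} applies and that $\langle\mathcal{H},\hat\xi_0\rangle$ and $\langle\mathcal{H},\hat\xi_1\rangle$ have the same properties on the sides. By the Poincar\'e--Miranda theorem, these two continuous functions have a common zero in each of the $k$ rectangles.
\end{proof}

In the examples above, $E_A$ is not self-adjoint, owing to the term $uT$, and neither is $B$. We now show that nonuniqueness disappears when $D$ is self-adjoint.

\begin{proof}[Proof of Theorem~\ref{th:iwasawa}]
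We first assume that the connected group $H$ fixes $\omega$, so that $\g{h}\subset\g{g}=\g{k}\oplus\R A\oplus\g{n}$ as in Lemma~\ref{lemma:stabilizer}. Let $\beta\colon\g{g}\to\R$ be the coefficient of $A$, which is a character of $\g{g}$. We extend $D$ to $\g{s}\cong T_oM$ by $DA=0$.

Suppose that $H\cdot o$ is minimal, and let $\Pi$ be the orthogonal projection onto its tangent space. In~\eqref{eq:mean}, choose the $X_i$ to span a complement $\g{m}$ of $\g{h}\cap\g{k}$ in $\g{h}$ with $[\g{h}\cap\g{k},\g{m}]\subset\g{m}$. Let $X\in\g{m}$ be such that $X_o=\Pi A$. Then $m(A)=\tr(\Pi D)$ and $m(X)=\tr\ad_{\g{h}}(X)$. Since $A-X$ is normal at $o$, minimality gives
\begin{equation}\label{eq:test}
\tr(\Pi D)=\tr\ad_{\g{h}}(X),\qquad\text{where }\beta(X)=|\Pi A|^2.
\end{equation}
For the orbit through another point $s\in M$, the same holds with $\Ad(s^{-1})\g{h}$ in place of $\g{h}$.

\smallskip
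\textit{Case $\beta(\g{h})=0$.} The tangent space is contained in $\g{n}$, so $X=0$. Then~\eqref{eq:test} and the positivity of $D$ on $\g{n}$ force $\Pi=0$. Thus $H$ has no minimal orbit.

\smallskip
\textit{Case $\beta(\g{h})\neq0$.} Now $\g{h}$ contains an element of $Z+\g{n}$, where $Z=A+Y$ and $Y\in\g{k}$. The derivation $\ad(Z)|_{\g{n}}$ is invertible. By induction along the lower central series, $n\mapsto\Ad(n)Z$ is a bijection from $N$ onto $Z+\g{n}$. The same is true for every $\ad(Z)$-invariant subalgebra of $\g{n}$ and its connected subgroup. After conjugating $H$, we may therefore assume $Z\in\g{h}$.

The eigenvalues of $\ad(Z)$ are imaginary on $\g{k}\oplus\R A$ and have positive real part on $\g{n}$. Hence $\g{h}=\g{h}_0\oplus\g{n}'$, with $\g{h}_0=\g{h}\cap(\g{k}\oplus\R A)$ and $\g{n}'=\g{h}\cap\g{n}$. The subalgebra $\g{n}'$ is invariant under the normal operator $\ad(Z)|_{\g{n}}$, and so under its symmetric part $D$. Let $N'$ be the connected subgroup with Lie algebra $\g{n}'$.

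The orbit $H\cdot o$ is the subgroup $N'\exp(\R A)$ of $M$. To see that it is minimal, apply~\eqref{eq:mean} to this subgroup, with a basis formed by $A$ and eigenvectors of $D$. For $\xi\in\g{n}$ every summand vanishes, because $\ad(\xi)$ strictly raises the eigenvalues of the self-adjoint operator $D$.

Now consider any minimal orbit of $H$. As $Z\in\g{h}$, it contains a point $n\in N$. Put $\chi=\tr D|_{\g{n}'}$ and $\g{n}''=\Ad(n^{-1})\g{n}'$. The algebra $\g{h}_0$ is unimodular, and the components in $\g{k}$ and $\g{n}$ act on $\g{n}'$ with trace zero. So $\tr\ad_{\g{h}}=\chi\beta$, and the same holds for $\Ad(n^{-1})\g{h}$. Thus~\eqref{eq:test}, applied to this conjugate, reads
\[
\tr(\Pi D)=\chi\,|\Pi A|^2\leq\chi .
\]

On the other hand, let $\upsilon$ be the exterior product of a basis of $\g{n}'$ (with $\upsilon=1$ if $\g{n}'=0$), and let $D$ act on the exterior algebra as a derivation. Then $D\upsilon=\chi\upsilon$, and $\Ad(n^{-1})\upsilon-\upsilon$ is a sum of eigenvectors with larger eigenvalues. Since $D$ is self-adjoint, the trace of its compression to $\g{n}''$ is
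\[
\langle D\rangle_{\Ad(n^{-1})\upsilon}\geq\chi .
\]
The image of $\Pi$ contains $\g{n}''$ properly, and $D\geq0$ has kernel $\R A$. The two inequalities therefore force this image to be $\R A\oplus\g{n}''$.

In particular $\Ad(n^{-1})Z\in Z+\g{n}''$, that is, $\Ad(n)Z\in Z+\g{n}'$. By the two bijections above, $n\in N'$, so the orbit is $H\cdot o$. This proves the theorem for groups fixing $\omega$, and hence for nonsymmetric $M$.

\smallskip
Finally, let $M$ be symmetric. A group fixing some point at infinity is conjugate to one fixing $\omega$. If $H$ fixes no point at infinity, then it has a totally geodesic orbit $\Sigma$ (possibly a point), and all its minimal orbits are totally geodesic~\cite[Theorem~6.2 and Proposition~5.5]{ADS}. In negative curvature, a complete geodesic at constant distance from $\Sigma$ lies in $\Sigma$. So only $\Sigma$ can be a minimal orbit. If $\dim\Sigma>0$, then $\Sigma$ is itself a rank one symmetric space or a geodesic, and is an orbit of a connected group fixing one of its points at infinity. It therefore has the required form.
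\end{proof}

\begin{remark}
For $\g{h}\subset\g{k}\oplus\R A\oplus\g{n}$, the proof above does not use the sign of the curvature. The isometry algebra of a nonsymmetric Damek--Ricci space has the form described in Lemma~\ref{lemma:stabilizer}, by~\cite{Damek}. Hence the conclusions of Theorem~\ref{th:iwasawa} hold for all Damek--Ricci spaces.
\end{remark}

\end{document}
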